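\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Linear response and moderate deviations:\\
the exact range for splittable processes}
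\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved linear response and the moderate deviations principle
for splittable processes up to a logarithmic gap, and asked whether the
gap is real. It is real, for processes and for fields of every
dimension. For processes we extend his theorem into the gap, with best
possible constants, and show that an integral test on the tail of the
splitting error decides exactly when the gap closes.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Setting, and main results stated}

As in \cite{I}, a process $X$ means a family of random variables
$\int_\al^\be X_t\,\D t$, $\al<\be$, additive in the interval; the white
noise is an example. Our processes are stationary and centered. We write
\[
I_r=\int_0^r X_t\,\D t\,,\qquad
\La(r,\la)=\frac1{r\la^2}\log\Ex\E^{\la I_r}\in[0,\infty]\,.
\]
Let $\Psi$ be a convex increasing bijection of $[0,\infty)$.

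\begin{definition}\label{def}
A centered stationary process $X$ is \emph{$\Psi$-splittable} if
$\Ex\E^{\eps|I_r|}<\infty$ for some $r,\eps>0$, and there are three
copies $X^0,X^-,X^+$ of $X$ on one probability space such that $X^-,X^+$
are independent and, for all $a,b>0$,
\[
\Ex\exp\Psi\bigg(\Big|\int_{-a}^0(X^-_t-X^0_t)\,\D t\Big|
+\Big|\int_0^b(X^+_t-X^0_t)\,\D t\Big|\bigg)\le2\,.
\]
\end{definition}

The splittable processes of \cite{I} correspond to linear $\Psi$.%
\footnote{In \cite{I} the law of $I_r$ is also required to be measurable
in $r$. Our bounds do not need this, and our examples satisfy it.}
For them, the main theorem of \cite{I} says that $\La(r,\la)$ tends to a
limit $\si^2/2$ as $r\to\infty$ and $\la\log r\to0$. Its proof gives the
error $O\big((|\la|\log r)^{1/3}+r^{-1/2}\big)$. For independent
summands, $\la\to0$ would be enough. A logarithmic restriction remains in
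the sequels \cite{II,III,IV,V}, and in \cite[end of Sect.~1]{II}
Tsirelson asks whether it is intrinsic or comes from the method.

Let $\om=\Psi^{-1}$, a concave function with right derivative $\om'$. Put
\[
L(r)=\frac1{\log2}\int_1^r\frac{\om'(t)}t\,\D t
=\frac1{\log2}\int_{\om(1)}^{\om(r)}\frac{\D z}{\Psi(z)}
\qquad\text{for }r\ge1\,.
\]
For $\Psi(z)=\gamma z$ we have $L(r)=\gamma^{-1}\log_2r$.

\begin{theorem}[\emph{linear response}]\label{th1}
For every $\Psi$-splittable process there exist $\si,C\in[0,\infty)$ with
the following property. Let $r>1$, $\la\ne0$, $\theta=|\la|L(r)$, and
$\delta_r(x)=x\log\frac1x+r^{-1/2}$. Then
\begin{align*}
\La(r,\la)&\le\frac1{1-\theta}\bigg(\frac{\si^2}2
 +C\delta_r\Big(\frac{|\la|}{1-\theta}\Big)\bigg)
 &&\text{if }C|\la|\le1-\theta\,;\tag{a}\\
\La(r,\la)&\ge\frac1{1+\theta}\bigg(\frac{\si^2}2
 -C\delta_r\Big(\frac{|\la|}{1+\theta}\Big)\bigg)
 &&\text{if }C|\la|\le1+\theta\,.\tag{b}
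\end{align*}
\end{theorem}

Thus, if $r\to\infty$, $\la\to0$ and $|\la|L(r)\to\theta<1$, then
\begin{equation}\label{window}
\frac{\si^2}{2(1+\theta)}\le\liminf\La(r,\la)\le\limsup\La(r,\la)
\le\frac{\si^2}{2(1-\theta)}\,.
\end{equation}
The theorem of \cite{I} is the case of linear $\Psi$ and $\theta=0$. In
that case the error is now $O(|\la|\log r+r^{-1/2})$, because
$x\log\frac1x\le x\log r+\frac1r$.

For $\si\ne0$ we write
\[
\Pi(r,c)=\frac1{c^2}\log\PP\big(I_r\ge c\si\sqrt r\,\big)\,,\qquad
p_\pm=\frac2{1+\sqrt{1\pm2\rho}}\,,
\]
and consider the regime
\begin{equation}\label{regime}
c\to\infty\,,\qquad\frac{c^2}r\to0\,,\qquad
\frac{cL(r)}{\si\sqrt r}\to\rho\,.
\end{equation}

\begin{theorem}[\emph{moderate deviations}]\label{th2}
Let $X$ be $\Psi$-splittable and $\si\ne0$. Under \eqref{regime},
\[
\limsup\Pi(r,c)\le-\tfrac12p_+^2\ \text{ if }\rho<\infty\,;\qquad
\liminf\Pi(r,c)\ge-\tfrac12p_-^2\ \text{ if }\rho<\tfrac12\,.
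\]
In particular, $\Pi(r,c)\to-\frac12$ if $\rho=0$.
\end{theorem}

These asymptotic bounds cannot be improved.

\begin{theorem}[\emph{sharpness}]\label{th3}
Let $\int_1^\infty\D z/\Psi(z)=\infty$. There exist a number $\tau\ge0$
and $\Psi$-splittable processes $X^{(s)}$, $s>0$, such that $X^{(s)}$ has
$\si^2=s^2+\tau^2$ and the following properties.

(a) If $r\to\infty$, $\la\to0+$ and $\la L(r)\to\theta\in(0,\infty]$,
then
\[
\liminf\La(r,\la)\ge\frac{s^2}{2(1-\theta)_+}+\frac{\tau^2}2\,,\qquad
\limsup\La(r,-\la)\le\frac{s^2}{2(1+\theta)}+\frac{\tau^2}2\,.
\]
(For $\theta\ge1$ the first inequality means $\La(r,\la)\to\infty$.)

(b) Under \eqref{regime} with $\rho\in(0,\infty]$, we have
$\liminf\Pi(r,c)>-\frac12$.

(c) Given $\rho\in(0,\infty)$ and $\eps>0$, let $s$ be large enough. Then
$\liminf\Pi(r,c)\ge-\frac12p_+^2-\eps$ under \eqref{regime}. If
$\rho<\frac12$, then also $\limsup\Pi(r,c)\le-\frac12p_-^2+\eps$ for the
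process $-X^{(s)}$.
\end{theorem}

Since $\tau$ does not depend on $s$, letting $s\to\infty$ shows that both
factors $1/(1\pm\theta)$ in \eqref{window} are best possible. We do not
claim that a single process attains them.

\begin{corollary}[\emph{the exact range}]\label{cor}
Fix $\Psi$, and let $r_n\to\infty$.

(a) Let $0\ne\la_n\to0$. Then $\La(r_n,\la_n)\to\si^2/2$ for all
$\Psi$-splittable processes if and only if $\la_nL(r_n)\to0$.

(b) Let $c_n\to\infty$ and $c_n^2/r_n\to0$. Then
$\Pi(r_n,c_n)\to-\frac12$ for all $\Psi$-splittable processes with
$\si\ne0$ if and only if $c_nL(r_n)/\sqrt{r_n}\to0$.

(c) Each of these two limit relations holds for all such sequences and
processes if and only if
\[
\int_1^\infty\frac{\D z}{\Psi(z)}<\infty\,.
\]
\end{corollary}

For example, let $\Psi(z)\sim z\log^\al z$. The gap is a factor of order
$\log^{1-\al}r$ for $0\le\al<1$, and $\log\log r$ for $\al=1$. For
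$\al>1$ there is no gap.

For a splittable centered measurable stationary field on $\R^d$
(splittability is recalled in Sect.~\ref{fields}), put
\[
\La_d(r,\la)=\frac1{r^d\la^2}\log\Ex\exp\la\int_{[0,r]^d}X_t\,\D t\,.
\]
By \cite[Th.~1.1]{III}, $\La_d$ tends to a limit $\si^2/2$ as
$r\to\infty$ and $\la\log^dr\to0$. This range is exact, too.

\begin{theorem}[\emph{random fields}]\label{th4}
For every $d\ge1$ and $\theta>0$ there exists such a field for which
$\liminf\La_d(r,\la)>\si^2/2$ as $r\to\infty$, $\la\to0$ with
$\la(\log_2r)^d\ge\theta$. If in addition $\la\log^dr\to\infty$, then
$\La_d(r,\la)\to\infty$.
\end{theorem}

The use of H\"older's inequality along dyadic scales is due to Tsirelson.
For linear $\Psi$, factors of the form $1/(1\pm\theta)$ already occur in
his intermediate estimates \cite[Sect.~2b, 2c]{I}, and he uses $1/\la$ as
the parameter in \cite[Sect.~3]{II}. The main novelty here is the
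construction of Sect.~\ref{example}. His earlier examples \cite{Ts}
violate moderate deviations on power scales, so they are not splittable.
Our integral test is equivalent to
$\int_1^\infty\om(t)t^{-2}\,\D t<\infty$. This is the condition of
de~Bruijn and Erd\H os \cite{BE} for nearly subadditive sequences of
numbers, shown to be necessary there by F\"uredi and Ruzsa \cite{FR}.
Compare also the mixing rate $\exp(-n\log^{1+\delta}n)$ in the large
deviations theorem of Bryc and Dembo \cite{BD}.

\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection\arabic{equation}}

\section{A tree of splits}

In this section $X$ is $\Psi$-splittable, and $C$ denotes various
constants that depend only on $X$ and $\Psi$.

\subsection{From splits to a decomposition}

We measure a random variable $Z$ in two ways:
\[
\|Z\|=\inf\{t>0:\Ex\E^{|Z|/t}\le2\}\,,\qquad
H_u(Z)=u\log\Ex\E^{Z/u}\quad(u>0)\,.
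\]
The first is a norm. The second is nonincreasing in $u$ and additive on
independent summands. For arbitrary summands, H\"older's inequality reads
\begin{equation}\label{holder}
H_{u+v}(Z+Z')\le H_u(Z)+H_v(Z')\,.
\end{equation}
Note that $H_{1/\la}(I_r)=r\la\La(r,\la)$ for $\la>0$.

If $\Ex Z=0$ and $\|Z\|\le1$, then $\log\Ex\E^{\la Z}\le\la^2$ for
$|\la|\le1$ \cite[Lemma 2a8]{I}. So $m$ independent such variables
satisfy $\Ex\exp(|Z_1+\dots+Z_m|/\sqrt m)\le2\E<2^3$. Therefore, for
independent centered $Z_i$,
\begin{equation}\label{sqrt}
\|Z_1+\dots+Z_m\|\le3\sqrt m\,\max_i\|Z_i\|\,.
\end{equation}

Given $a,b>0$, let $U=\int_{-a}^0X^-_t\,\D t$, $V=\int_0^bX^+_t\,\D t$ and
$Z=\int_{-a}^bX^0_t\,\D t-U-V$. Then $U,V$ are independent copies of
$I_a,I_b$, and
\begin{equation}\label{split}
U+V+Z\text{ is a copy of }I_{a+b}\,,\qquad\Ex Z=0\,,\qquad
\Ex\E^{\Psi(|Z|)}\le2\,.
\end{equation}
Concavity gives $\om(t)\le\om(1)(1+t)$, so $\|Z\|\le3\om(1)$.

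\begin{lemma}\label{tree}
Let $r=2^n\ell$, where $n\ge1$ and $\ell\ge1$. Then $I_r$ is distributed
as $S+R$ with $R=R_1+\dots+R_n$, where

(a) $S$ is a sum of $2^n$ independent copies of $I_\ell$;

(b) each $R_k$ is a sum of $2^{n-k}$ independent centered variables $Z$
satisfying $\Ex\E^{\Psi(|Z|)}\le2$;

(c) $H_{L(r)}(\pm R)\le3\om(1)\,r/\ell$.
\end{lemma}

\begin{proof}
Suppose we have $2^{n-k}$ independent copies of $I_{2^k\ell}$. Take
\eqref{split} with $a=b=2^{k-1}\ell$. For each copy, independently,
sample $(U,V)$ from its conditional law given that $U+V+Z$ equals this
copy. The resulting triples $(U,V,Z)$ are independent. We get
$2^{n-k+1}$ independent copies of $I_{2^{k-1}\ell}$, and we let $R_k$ be
the sum of the $Z$'s. Doing this for $k=n,\dots,1$ gives (a) and (b).

The function $b(t)=\om(t)-t\om'(t)$ is nonnegative and nondecreasing.
Since $\om$ lies below its tangents, $|Z|\le b(t)+\om'(t)\Psi(|Z|)$ for
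every $t>0$. Taking $t=2^k$ and using $\om'(2^k)\le\om(1)$ we get
\[
H_{\om'(2^k)}(\pm R_k)\le2^{n-k}\big(b(2^k)+\om(1)\big)\,.
\]
Further, $\sum_{k=1}^n\om'(2^k)\le L(2^n)\le L(r)$. Also,
$b(t)/t^2=-(\om(t)/t)'$ almost everywhere, whence
\[
\sum_{k\ge1}2^{-k}b(2^k)\le2\int_1^\infty\frac{b(t)}{t^2}\,\D t
\le2\om(1)\,.
\]
Now \eqref{holder} gives (c).
\end{proof}

\subsection{The normal scale}

\begin{lemma}\label{var}
There exists $\si\ge0$ such that, for all $r\ge1$,
\[
\|I_r\|\le C\sqrt r\,,\qquad
\big|r^{-1}\Ex I_r^2-\si^2\big|\le Cr^{-1/2}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{split}, $\|I_{a+b}\|\le\|I_a\|+\|I_b\|+C$. By the conditional
Jensen inequality, $\|I_a\|\le\|U+V\|\le\|I_{a+b}\|+C$. Some $\|I_r\|$ is
finite, so $\sup_{r\le2}\|I_r\|<\infty$. For $r\ge2$, Lemma \ref{tree}
with $\ell\in[1,2)$ and \eqref{sqrt} give
$\|I_r\|\le C\sum_{k=0}^n2^{(n-k)/2}\le C\sqrt r$.

Let $\si_r=(\Ex I_r^2/r)^{1/2}$. The triangle inequality in $L_2$,
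applied to \eqref{split}, gives
\[
\Big|\sqrt{(a+b)\si_{a+b}^2}-\sqrt{a\si_a^2+b\si_b^2}\,\Big|\le C\,.
\]
In particular $|\si_{2r}-\si_r|\le Cr^{-1/2}$. Hence
$\si(r)=\lim_n\si_{2^nr}$ exists, and $|\si_r-\si(r)|\le Cr^{-1/2}$.
Replace $a,b$ with $2^na,2^nb$ in the displayed inequality, divide by
$2^{n/2}$ and let $n\to\infty$. This shows that $r\mapsto r\si(r)^2$ is
additive. Being nonnegative, it is monotone, and therefore linear. So
$\si(r)$ is a constant $\si$.
\end{proof}

\begin{proposition}\label{normal}
There exists $\eps\in(0,\frac12)$ such that
\[
\Big|\La(r,\la)-\frac{\si^2}2\Big|\le C\big(|\la|\log2r+r^{-1/2}\big)
\quad\text{for }r\ge1\,,\ 0<|\la|\le\frac\eps{\sqrt r}\,.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{var}, if $\eps$ is small, then
$|\Ex\E^{zI_r}-1|\le\frac14$ for all $r\ge1$ and complex $z$ with
$|z|\le2\eps/\sqrt r$. On this disk the principal logarithm
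$f_r(z)=\log\Ex\E^{zI_r}$ is analytic, and $|f_r|\le1$.

Use \eqref{split} with $a=b=r$. For small $\eps$ and
$|z|\le2\eps/\sqrt{2r}$, the Cauchy--Schwarz inequality gives
\[
\big|\Ex\E^{zI_{2r}}-(\Ex\E^{zI_r})^2\big|
\le|z|\,\Ex\big(|Z|\,\E^{|z|(|U+V|+|Z|)}\big)\le Cr^{-1/2}\,.
\]
Both numbers on the left are within $\frac9{16}$ of $1$. So
$|f_{2r}-2f_r|\le Cr^{-1/2}$ on this disk.

Let $g_r(z)=f_r(z)-\frac12z^2\Ex I_r^2$. Then $g_{2r}-2g_r$ is
$f_{2r}-2f_r$ minus its Taylor polynomial of degree two. By Cauchy's
estimates, for $|z|\le\eps/\sqrt{2r}$,
\[
\Big|\frac{g_{2r}(z)}{2r}-\frac{g_r(z)}r\Big|
\le\frac Cr\cdot r^{-1/2}\big(|z|\sqrt r\,\big)^3=C|z|^3\,.
\]
In the same way $|g_r(z)|\le C|z|^3$ for $r\in[1,2)$ and
$|z|\le\eps/\sqrt r$. Summing over the dyadic scales we get
$|g_r(z)|\le Cr|z|^3\log2r$ for all $r\ge1$ and $|z|\le\eps/\sqrt r$.
Lemma \ref{var} completes the proof.
\end{proof}

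\subsection{The bounds: proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume $\la>0$, since $-X$ is also $\Psi$-splittable. Let
$0<\mu\le\eps/2$, with $\eps$ from Prop.~\ref{normal}. Take the least
$n\ge0$ such that $\ell=2^{-n}r\le\eps^2/\mu^2$. If $n=0$, put $S=I_r$
and $R=0$. Otherwise $\ell>\eps^2/(2\mu^2)\ge2$, and we take $S,R$ from
Lemma \ref{tree}. In both cases
\[
H_{1/\mu}(S)=r\mu\La(\ell,\mu)\,,\quad
\Big|\La(\ell,\mu)-\frac{\si^2}2\Big|\le C\delta_r(\mu)\,,\quad
H_{L(r)}(\pm R)\le Cr\mu^2\,.
\]
Note that $\mu\le\delta_r(\mu)$.

For (a) take $\mu=\la/(1-\theta)$, so that $1/\la=1/\mu+L(r)$. By
\eqref{holder},
\[
r\la\La(r,\la)\le H_{1/\mu}(S)+H_{L(r)}(R)
\le r\mu\Big(\frac{\si^2}2+C\delta_r(\mu)\Big)\,.
\]
For (b) take $\mu=\la/(1+\theta)$, so that $1/\mu=1/\la+L(r)$. By
\eqref{holder},
\[
r\la\La(r,\la)\ge H_{1/\mu}(S)-H_{L(r)}(-R)
\ge r\mu\Big(\frac{\si^2}2-C\delta_r(\mu)\Big)\,.
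\]
Choosing the constant of the theorem at least $2/\eps$ ensures
$\mu\le\eps/2$.
\end{proof}

We need a special case of the G\"artner--Ellis theorem
\cite[Th.~2.3.6]{DZ}. Let $v_n\to\infty$, $q>0$, and
$v_n^{-1}\log\Ex\E^{tT_n}\to qt^2/2$ for all $t\in\R$. Then
\begin{equation}\label{GE}
\frac1{v_n}\log\PP(T_n\ge x_nv_n)\to-\frac{x^2}{2q}
\qquad\text{whenever }x_n\to x>0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\la=c/(\si\sqrt r)$. Then $\la\to0$, $\la L(r)\to\rho$,
$c^2=\si^2r\la^2$, and the event in question is $\{\la I_r\ge c^2\}$.
Note that $p_\pm\pm\frac12\rho p_\pm^2=1$.

Let $t=p_+/(1+\rho p_+)$; then $t\rho<1$. Markov's inequality for
$\E^{t\la I_r}$ and \eqref{window} give
\[
\limsup\Pi(r,c)\le-t+\frac{t^2}{2(1-t\rho)}=-\frac12p_+^2\,.
\]

Now let $\rho<\frac12$. Every $p$ slightly greater than $p_-$ satisfies
$p-1>\frac12\rho p^2$. Apply Lemma \ref{tree} with
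$\ell\in[\la^{-3/2},2\la^{-3/2})$, which is possible since
$r\la^2\to\infty$. By Prop.~\ref{normal}, $\La(\ell,t\la)\to\si^2/2$ for
every $t\ne0$. So \eqref{GE} gives
$\PP(\la S\ge pc^2)=\exp\big(-c^2(\frac12p^2+o(1))\big)$. On the other
hand, by Lemma \ref{tree}(c),
\[
\PP\big(-\la R\ge(p-1)c^2\big)
\le\exp\frac{Cr\la^{5/2}-(p-1)c^2}{\la L(r)}
=\exp\Big(-c^2\,\frac{p-1-o(1)}{\la L(r)}\Big)\,.
\]
The second probability is negligible compared with the first, and their
difference is a lower bound for $\PP(\la I_r\ge c^2)$. Let
$p\downarrow p_-$.
\end{proof}

\section{A nearly extremal process}\label{example}

Let $\xi$ be the white noise. For a compact interval $J$ of length $|J|$
we write $W(J)=\int_J\xi_t\,\D t$; these are the increments of a Brownian
motion with continuous paths.

Here is the idea. A small drift $h$ on $[0,r]$ costs $M=h^2r/2$ on the
scale of logarithms of probabilities. We add to the noise a functional
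that rewards such a drift with about $ML(r)$, but loses at most $\om(M)$
when the interval is cut in two. Definition \ref{def} tolerates this
loss, and the reward multiplies the effective cost by $1-\la L(r)$.

\subsection{A superadditive functional}

The constant $A\ge1$ will be chosen in Lemma \ref{Sigma}. For
$j=1,2,\dots$ put
\begin{gather*}
w_j=\frac1{j(j+1)}\,,\qquad t_j=Aj^3\,,\qquad
m_j(J)=|W(J)|-\frac{|J|}j\,,\\
F_j(m)=\int_{2t_j}^\infty(m-t\log2)_+\,\D L(t)\qquad\text{for }m\in\R\,.
\end{gather*}
We have $\sum w_j=1$. The function $F_j$ is convex, nondecreasing, and
vanishes on $(-\infty,t_j]$. Since $L'(t)\le\om'(1)/(2t_j\log2)$ for
$t\ge2t_j$,
\begin{equation}\label{quad}
F_j(m)\le\om'(1)\,m^2/t_j\,.
\end{equation}

\begin{lemma}\label{defect}
If $t_j<m\le m'+m''$, then $F_j(m)-F_j(m')-F_j(m'')\le\om(m)$.
\end{lemma}

\begin{proof}
By convexity and monotonicity, the left-hand side is at most
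\[
F_j(m)-2F_j(m/2)=\int_{2t_j}^\infty g(t)\,\om'(t)\,\D t\,,\qquad
g(t)=\Big(\min\Big(1,\frac m{t\log2}-1\Big)\Big)_+\,.
\]
Here $0\le g\le1$, and direct integration gives $\int_0^\infty g=m$. As
$\om'$ is nonincreasing,
\[
\int_0^\infty g\om'-\om(m)
=\int_0^\infty\big(g-\One_{[0,m]}\big)\big(\om'-\om'(m)\big)\le0\,.
\qedhere
\]
\end{proof}

For a compact interval $B$ define
\[
\Phi_j(B)=\sup\sum_iF_j\big(m_j(J_i)\big)\,,\qquad
\Phi(B)=\sum_jw_j\Phi_j(B)\,,
\]
where the supremum is over finite families of intervals $J_i\subset B$
with disjoint interiors. Only intervals with $|W(J_i)|>t_j$ contribute.
So, by continuity of the path, each $\Phi_j(B)$ is finite and measurable,
and vanishes for large $j$. It depends only on the noise in $B$, and does
not change when $\xi$ is replaced with $-\xi$. Each $\Phi_j$ is
superadditive on adjacent intervals.

The cost of a cut at a point $x$ is controlled by
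\[
M_j(x)=\sup_{J\ni x}m_j(J)\ge0\,,\qquad
\Sigma_x=\sum_jw_jM_j(x)\One\{M_j(x)>t_j\}\,.
\]

\begin{lemma}\label{cut}
$0\le\Phi[\al,\be]-\Phi[\al,x]-\Phi[x,\be]\le\om(\Sigma_x)$ for
$\al<x<\be$.
\end{lemma}

\begin{proof}
In a family $(J_i)$ at most one interval $J$ has $x$ in its interior. Cut
it at $x$ into $J',J''$; then $m_j(J)\le m_j(J')+m_j(J'')$. If
$m_j(J)\le t_j$, nothing is lost. Otherwise at most $\om(m_j(J))$ is
lost, by Lemma \ref{defect}. Thus
\[
\Phi_j[\al,\be]-\Phi_j[\al,x]-\Phi_j[x,\be]
\le\om\big(M_j(x)\One\{M_j(x)>t_j\}\big)\,.
\]
Sum with the weights $w_j$ and use the concavity of $\om$.
\end{proof}

\begin{lemma}\label{Sigma}
If $A$ is large enough, then $\Ex\E^{\Sigma_0}\le\frac32$ and
$\PP(\Sigma_0=0)\ge\frac12$.
\end{lemma}

\begin{proof}
Write $M_j=M_j(0)$. Fix $n\ge1$, and put $u_j=w_j$ for $j<n$ and
$u_n=1/n$. Then $u_j+\dots+u_n=1/j$. Let $T_n=\sum_{j\le n}u_jM_j$. We
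first prove that
\begin{equation}\label{Tn}
\Ex\E^{T_n}\le\E^{C_0n^2}
\end{equation}
with an absolute constant $C_0$.

For $J=[-a,b]$ with integers $a,b\ge0$, let $O(J)$ be the sum of the
oscillations of the Brownian path on $[-a-1,-a]$ and $[b,b+1]$. Its law
does not depend on $J$, and $\Ex\E^{O(J)}<\infty$. Rounding endpoints
towards $0$ shows that $M_j\le\sup(m_j(J)+O(J))$ over such $J$. Therefore
\[
\E^{T_n}\le\sum\exp\bigg(\int f(t)\xi_t\,\D t
-\sum_{j\le n}\frac{u_j|J_j|}j+\sum_{j\le n}u_jO(J_j)\bigg)\,,\quad
f=\sum_{j\le n}e_ju_j\One_{J_j}\,,
\]
where the outer sum is over all such intervals $J_1,\dots,J_n$ and all
signs $e_1,\dots,e_n$. We have $|f|\le1$. Since $|J_i\cap J_j|\le|J_j|$,
\[
\frac12\int f^2\le\sum_{j\le n}u_j|J_j|\Big(\frac{u_j}2
+\sum_{j<i\le n}u_i\Big)
=\sum_{j\le n}\frac{u_j|J_j|}j-\frac12\sum_{j\le n}u_j^2|J_j|\,.
\]
Replacing $\xi$ with $\xi+f$ increases each $O(J_j)$ by at most $2$. So,
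by the Cameron--Martin formula, the expectation of a term of the outer
sum is at most
\[
\exp\Big(-\frac12\sum u_j^2|J_j|\Big)\,
\Ex\exp\sum u_j\big(O(J_j)+2\big)\,.
\]
The last expectation is at most $C_1=\Ex\E^{O(J)+2}$, by convexity and
$\sum u_j=1$. Summing geometric series and using $u_j\ge1/(2n^2)$ we get
\[
\Ex\E^{T_n}\le C_1\prod_{j\le n}2\big(1-\E^{-u_j^2/2}\big)^{-2}
\le C_1\prod_{j\le n}32u_j^{-4}\le C_1(512n^8)^n\,,
\]
which proves \eqref{Tn}.

If $M_n>t_n$, then
$\sum_{j\le n}w_jM_j=T_n-\frac{M_n}{n+1}\le T_n-\frac12An^2$. Hence, for
large $A$,
\[
\sum_n\Ex\Big(\One\{M_n>t_n\}\exp\sum_{j\le n}w_jM_j\Big)
\le\sum_n\E^{(C_0-A/2)n^2}\le\frac12\,.
\]
In particular $\sum_n\PP(M_n>t_n)\le\frac12$. So
$\PP(\Sigma_0=0)\ge\frac12$, and almost surely $M_n>t_n$ for only
finitely many $n$. If $n$ is the last of them, then
$\Sigma_0\le\sum_{j\le n}w_jM_j$. Thus $\Ex\E^{\Sigma_0}\le1+\frac12$.
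\end{proof}

From now on $A$ is fixed, and $C$ denotes constants that depend only on
$\Psi$. Note that $\|\om(\Sigma_0)\|\le C$.

\begin{lemma}\label{short}
If $t_j\ge\sqrt{|B|}$, then $\|\Phi_j(B)\|\le C|B|/t_j$.
\end{lemma}

\begin{proof}
Let $\Delta=\frac14\sqrt{|B|}$. Starting from the left end of $B$, mark
the successive times at which the path has moved by $\Delta$ from its
value at the previous mark. Let $K$ be the number of marks in $B$, the
starting point excluded. The Laplace transform of the Brownian exit time
gives, for $u>0$,
\[
\PP(K\ge k)\le\E^{u^2/2}\cosh^{-k}(u/4)\,.
\]
For $u=k/4$ this is at most $2^k\E^{-k^2/32}$. So $\|K^2\|\le C$.

An interval $J\subset B$ with $k$ marks in its interior satisfies
$|W(J)|\le(k+2)\Delta$. If it contributes to $\Phi_j(B)$, then
$|W(J)|>4\Delta$, so $k>2$ and $|W(J)|\le2k\Delta$. By \eqref{quad},
$\Phi_j(B)\le\om'(1)(2K\Delta)^2/t_j$.
\end{proof}

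\subsection{From the functional to a splittable process}

We extract an additive part of $\Phi$, in the spirit of Kingman's
decomposition \cite{Ki} and of Busemann functions:
\[
\int_\al^\be Y^*_t\,\D t=\lim_{T\to\infty}
\big(\Phi[-T,\be]-\Phi[-T,\al]\big)\,.
\]
By Lemma \ref{Sigma} and ergodicity of the white noise, almost surely
$\Sigma_x=0$ for infinitely many negative integers $x$. For such $x<\al$
and $-T<x$, the difference above equals $\Phi[x,\be]-\Phi[x,\al]$ by
Lemma \ref{cut}. So the limit exists for all $\al<\be$. It is additive
and stationary, is an even function of $\xi$, and depends only on the
noise in $(-\infty,\be]$. Moreover,
\begin{equation}\label{Ystar}
0\le\int_\al^\be Y^*_t\,\D t-\Phi[\al,\be]\le\om(\Sigma_\al)\,.
\end{equation}
By Lemma \ref{short}, $\|\int_0^1Y^*_t\,\D t\|<\infty$. The function
$r\mapsto\Ex\int_0^rY^*_t\,\D t$ is additive and nonnegative, so it
equals $\mu r$ for some $\mu\ge0$. We put
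\[
Y=Y^*-\mu\,,\qquad X^{(s)}=s\xi+Y\quad\text{for }s\in\R\,.
\]
Since $Y^*$ has nonnegative integrals, $r\mapsto\int_0^rX^{(s)}_t\,\D t$
is continuous in $L_1$. This gives the measurability required in
\cite{I}.

\begin{proposition}\label{issplit}
Each $X^{(s)}$ is $\Psi$-splittable. It has $\si^2=s^2+\tau^2$, where
$\tau$ is the value of $\si$ for $Y$.
\end{proposition}

\begin{proof}
Take independent white noises $\xi^-,\xi^+$. Let $\xi^0$ agree with
$\xi^-$ on $(-\infty,0)$ and with $\xi^+$ on $(0,\infty)$. Build copies
$X^0,X^-,X^+$ of $X^{(s)}$ from these three noises. Then $X^-=X^0$ on
$(-\infty,0]$. The variables $W[0,b]$ and $\Phi[0,b]$ are the same for
$\xi^+$ and $\xi^0$. So \eqref{Ystar} gives
\[
\Psi\bigg(\Big|\int_0^b(X^+_t-X^0_t)\,\D t\Big|\bigg)
\le\max\big(\Sigma_0(\xi^+),\Sigma_0(\xi^0)\big)\,.
\]
The exponential moment of this maximum is at most
$2\Ex\E^{\Sigma_0}-1\le2$. Finally, $W[0,r]$ and $\int_0^rY_t\,\D t$ are
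uncorrelated, one being odd in $\xi$ and the other even. Lemma \ref{var}
gives $\si^2=s^2+\tau^2$.
\end{proof}

\subsection{A minorant}

\begin{proposition}\label{minorant}
Let $r\to\infty$ and $\la\to0+$ along a sequence, and let
$0<\vt<\liminf\la L(r)$. There exist random variables $U=U_{r,\la}$ such
that, with $W_r=W[0,r]$,

(a) for all $\al,\be\in\R$,
\[
\frac1{r\la^2}\log\Ex\exp\la(\al W_r+\be U)\to
\frac{\al^2+\be^2\tau^2}2\,;
\]

(b) for every $a>0$, eventually along the sequence, almost surely
\[
\int_0^rY_t\,\D t\ge U+\vt a|W_r|
-\Big(\frac{\vt a^2}2+o(1)\Big)\la r\,,
\]
where $o(1)$ is nonrandom.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{slow}
L(y)-L(x)\le\om'(1)\log_2(y/x)\qquad\text{for }1\le x\le y\,.
\end{equation}
Thus $1/\la=O(\log r)$, and $r\la^p\to\infty$ for every $p$. Divide
$[0,r]$ into $k=\lceil r\la^2\rceil$ intervals $B_1,\dots,B_k$ of length
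$\ell=r/k\sim\la^{-2}$. Put
\[
\Phi'=\sum_{j\le\la^{-1/2}}w_j\Phi_j\,,\qquad\Phi''=\Phi-\Phi'\,,\qquad
U=\sum_{i=1}^k\big(\Phi'(B_i)-\mu\ell\big)\,.
\]

(a) Let $D=\int_0^\ell Y^*_t\,\D t-\Phi'[0,\ell]$. By \eqref{Ystar},
$0\le D\le\om(\Sigma_0)+\Phi''[0,\ell]$. For $j>\la^{-1/2}$ we have
$t_j\ge\la^{-3/2}\ge\sqrt\ell$ eventually. So Lemma \ref{short} gives
$\|\la D\|=O(\la^{1/2})$, and $H_u(\pm\be\la D)\to0$ for every $u>0$.

Let $T=\la\int_0^\ell(\al\xi_t+\be Y_t)\,\D t$. By \eqref{slow},
$\la L(\ell)\to0$. Theorem \ref{th1} for $X^{(\al/\be)}$ gives
$H_u(T)\to(\al^2+\be^2\tau^2)/(2u)$ for every $u>0$; for $\be=0$ this is
evident. By \eqref{holder}, for $0<u<1$,
\[
H_{1+u}(T)-H_u(\be\la D)\le H_1(T-\be\la D)
\le H_{1-u}(T)+H_u(-\be\la D)\,.
\]
Hence $H_1(T-\be\la D)\to(\al^2+\be^2\tau^2)/2$. It remains to note that
$\la(\al W_r+\be U)$ is a sum of $k\sim r\la^2$ independent copies of
$T-\be\la D$.

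(b) By \eqref{Ystar} and superadditivity of $\Phi'$,
\[
\int_0^rY_t\,\D t\ge U+\Phi''[0,r]\,.
\]
Let $\mathcal J=\{j:(a\la)^{-1}\le j\le\la^{-2}\}$. Eventually all these
$j$ exceed $\la^{-1/2}$. Also,
\[
w:=\sum_{j\in\mathcal J}w_j\sim a\la\,,\qquad
\sum_{j\in\mathcal J}\frac{w_j}j\sim\frac{a^2\la^2}2\,.
\]
By \eqref{slow}, eventually
\[
L(\la^2r)-L(2A\la^{-6})=L(r)-O\Big(\log\frac1\la\Big)\ge\frac{\vt a}w\,.
\]
Restricting the integral that defines $F_j$ to $[2A\la^{-6},\la^2r]$, we
get $F_j(m)\ge\frac{\vt a}w(m-\la^2r)$ for all $j\in\mathcal J$ and
$m\in\R$. The family consisting of the single interval $[0,r]$ now gives
\[
\Phi''[0,r]\ge\frac{\vt a}w\sum_{j\in\mathcal J}w_j
\Big(|W_r|-\frac rj-\la^2r\Big)
=\vt a|W_r|-\Big(\frac{\vt a^2}2+o(1)\Big)\la r\,.\qedhere
\]
\end{proof}

\subsection{Sharpness: proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We use the processes of Prop.~\ref{issplit}. In the setting of
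Prop.~\ref{minorant}, the process $X^{(s)}$ satisfies, for either sign,
\begin{equation}\label{pm}
I_r\ge(s\pm\vt a)W_r+U-\Big(\frac{\vt a^2}2+o(1)\Big)\la r\,.
\end{equation}

(a) Let $0<\vt<\theta$. By \eqref{pm} and Prop.~\ref{minorant}(a),
\begin{align*}
2\liminf\La(r,\la)&\ge(s+\vt a)^2+\tau^2-\vt a^2\,,\\
2\limsup\La(r,-\la)&\le(s-\vt a)^2+\tau^2+\vt a^2\,.
\end{align*}
For $\vt<1$ and $a=s/(1-\vt)$, the first bound is $s^2/(1-\vt)+\tau^2$;
let $\vt\uparrow\min(\theta,1)$. For $a=s/(1+\vt)$, the second bound is
$s^2/(1+\vt)+\tau^2$; let $\vt\uparrow\theta$.

(b) Put $\la=c/(\si\sqrt r)$, so that $\la L(r)\to\rho$ and
$c^2=\si^2r\la^2$. Let $0<\vt<\rho$. Then \eqref{pm} with the plus sign,
Prop.~\ref{minorant}(a) and \eqref{GE} give
\begin{equation}\label{tail}
\liminf\Pi(r,c)\ge
-\frac{(\si^2+\frac12\vt a^2)^2}{2\si^2\big((s+\vt a)^2+\tau^2\big)}\,.
\end{equation}
As $a\to0+$, the right-hand side is $-\frac12+s\vt a/\si^2+O(a^2)$. It
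exceeds $-\frac12$ for small $a$.

(c) In \eqref{tail} take $a=p_+s$ and let $\vt\uparrow\rho$. As
$s\to\infty$, the bound tends to
\[
-\frac{(1+\frac12\rho p_+^2)^2}{2(1+\rho p_+)^2}=-\frac12p_+^2\,.
\]
For $\rho<\frac12$ take $a=p_-s$. Since $p_-<2$, we have $\rho a<s$ and
$\frac12\rho a^2<\si^2$. Using \eqref{pm} with the minus sign we get in
the same way, for the process $-X^{(s)}$,
\[
\limsup\Pi(r,c)\le
-\frac{(\si^2-\frac12\rho a^2)^2}{2\si^2\big((s-\rho a)^2+\tau^2\big)}\,.
\]
As $s\to\infty$, this tends to
$-\frac12(1-\frac12\rho p_-^2)^2/(1-\rho p_-)^2=-\frac12p_-^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a) and (b), sufficiency follows from Theorems \ref{th1} and
\ref{th2}. If the condition fails, then $L$ is unbounded, and Theorem
\ref{th3}(a) or (b) applies along a subsequence. For (c), the integral is
finite if and only if $L$ is bounded. If $L$ is unbounded, take
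$\la_n=1/L(r_n)$ and $c_n=\sqrt{r_n}/L(r_n)$.
\end{proof}

\section{Random fields}\label{fields}

\subsection{A splittable field}

We recall \cite[Def.~1.4]{II}. A field on $\R^d$ is an additive family of
random variables indexed by boxes; for $d=0$ it is one random variable. A
\emph{split} of $X$ consists of three copies $X^0,X^-,X^+$ of $X$ with
$X^-,X^+$ independent. Its \emph{leaks} along the hyperplane $\{t_i=x\}$
are the fields
\[
\int_a^x(X^-_t-X^0_t)\,\D t_i+\int_x^b(X^+_t-X^0_t)\,\D t_i\,,\qquad
a<x<b\,,
\]
in the other $d-1$ variables. A family of centered fields on $\R^d$ is
\emph{uniformly splittable} if two conditions hold:

(a) for some box, the integrals of all members over all shifts of this
box are bounded in the norm $\|\cdot\|$;

(b) if $d\ge1$, a split can be chosen for each member and each hyperplane
$\{t_i=x\}$ so that all the corresponding leaks form a uniformly
splittable family on $\R^{d-1}$.

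A single field is \emph{splittable} if it forms such a family.

Let $\xi$ be the white noise on $\R^d$. For $k\in\{0,1,\dots\}^d$ let
$B_k=\prod_i[0,2^{k_i}]$, let $v_k$ be its volume, and put
\[
g_k(t;\xi)=\bigg(\frac1{v_k}\Big|\int_{t+B_k}\xi\Big|
-v_k^{-1/3}\bigg)_+^2\,,\qquad\bar g_k=\Ex g_k(t;\xi)\,.
\]
With $G$ standard normal, $v_k\bar g_k=\Ex(|G|-v_k^{1/6})_+^2\le1$, and
$\sum_kv_k\bar g_k<\infty$. We define
\[
Y_t=\sum_k\big(g_k(t;\xi)-\bar g_k\big)\,,\qquad X=s\xi+Y\,.
\]
The field $X$ is centered and stationary. Its integral over a box is
$L_1$-continuous in the box, which gives the measurability required in
\cite{III}.

\begin{lemma}\label{Q}
Let $D_k=\prod_i[-2^{k_i},2^{k_i}]$ and
$Q(\xi)=\sum_k\int_{D_k}g_k(t;\xi)\,\D t$. Then $\|Q\|<\infty$.
\end{lemma}

\begin{proof}
First, $\Ex Q=2^d\sum v_k\bar g_k<\infty$. Let $e_k$ be the indicator of
$2D_k$, normalized in $L_2(\R^d)$. For $t\in D_k$ we have
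$t+B_k\subset2D_k$. So, for $h\in L_2(\R^d)$, Minkowski's inequality
gives
\[
\Big|\sqrt{Q(\xi+h)}-\sqrt{Q(\xi)}\,\Big|^2
\le\sum_k\frac{2^d}{v_k}\Big(\int_{2D_k}|h|\Big)^2
=8^d\sum_k\langle|h|,e_k\rangle^2\le C_d\int h^2\,.
\]
The last step holds because the Gram matrix
$\langle e_k,e_l\rangle=\prod_i2^{-|k_i-l_i|/2}$ has bounded row sums.
Thus $\sqrt Q$ is Lipschitz along the Cameron--Martin space. By Gaussian
concentration (see \cite[Sect.~4.5]{Bo}), the square of such a function
has a finite exponential moment.
\end{proof}

\begin{proposition}
The field $X$ is splittable for every $s$.
\end{proposition}

\begin{proof}
For $P\subset\{1,\dots,d\}$ write $t_P=(t_i)_{i\in P}$. Let
$\mathcal F_P$ consist of the fields, in the variables $t_i$ with
$i\notin P$, that are sums of $2^{|P|}$ terms of the form
\[
\pm\sum_k\int_{E_k}\big(g_k(t;\eta)-\bar g_k\big)\,\D t_P\,,\qquad
E_k=\prod_{i\in P}\big[\max(a_i,x_i-2^{k_i}),\,x_i\big]\,.
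\]
Here $a_i<x_i$, and the white noise $\eta$ may vary from term to term.
All the $\eta$ are glued from one finite collection of independent white
noises, and the choice of the noise used at a point $t$ is a nonrandom
function of $t_P$. In particular, $Y\in\mathcal F_\emptyset$.

The product of $E_k$ and a unit cube in the remaining variables lies in a
shift of $D_k$, and the shift does not depend on $k$. So the integral of
a term over a unit cube is bounded in absolute value by a copy of $Q$
plus $\Ex Q$. By Lemma \ref{Q}, condition (a) holds for $\mathcal F_P$.

To split a member of $\mathcal F_P$ along $\{t_i=x\}$, $i\notin P$, take
two independent copies of its collection of noises. Build $X^-$ from the
first and $X^+$ from the second. Build $X^0$ from the first on
$\{t_i<x\}$ and the second on $\{t_i>x\}$. Since $g_k(t;\eta)$ depends
only on the noise in $t+B_k$, it contributes to a leak only when
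$x-2^{k_i}\le t_i\le x$. Hence all the leaks belong to
$\mathcal F_{P\cup\{i\}}$.

By downward induction in $m$, the family $\bigcup_{|P|=m}\mathcal F_P$ is
uniformly splittable for $m=d,\dots,0$. Finally, the summand $s\xi$
satisfies (a), and adds nothing to the leaks of these splits.
\end{proof}

\subsection{The gap for fields: proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $B=[0,r]^d$. Letting $\la\to0$ first in \cite[Th.~1.1]{III}, we see
that $\si^2=\lim r^{-d}\,\Ex(\int_BX_t\,\D t)^2$. Since $Y$ is even in
$\xi$, we get $\si^2=s^2+\tau^2$ with $\tau$ independent of $s$.

Let $s>0$, $\la(\log_2r)^d\ge\theta$, $h=s\la$, and
$\tilde\xi=\xi+h\One_B$. The Cameron--Martin formula and Jensen's
inequality give
\[
r^d\la^2\La_d(r,\la)\ge\la shr^d-\frac{h^2r^d}2
+\la\sum_k\int_B\big(\Ex g_k(t;\tilde\xi)-\bar g_k\big)\,\D t\,.
\]
Every integrand is nonnegative, because adding a constant to a symmetric
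random variable cannot decrease the mean of an even convex function of
it.

Keep only those $k$ with $\log^4r\le2^{k_i}\le r/\log r$ for all $i$.
There are $(1+o(1))(\log_2r)^d$ of them. For each, keep only those $t$
with $t+B_k\subset B$; they fill the volume $(1-o(1))r^d$. Uniformly in
these $k$, we have $v_k^{-1/3}\le\log^{-4d/3}r=o(h)$ and
$\bar g_k\le v_k^{-1}=o(h^2)$. By Jensen's inequality,
\[
\Ex g_k(t;\tilde\xi)-\bar g_k\ge\big(h-v_k^{-1/3}\big)_+^2-\bar g_k
=(1-o(1))h^2\,.
\]
Therefore
\[
\La_d(r,\la)\ge\frac{s^2}2+(1-o(1))\,s^2\la(\log_2r)^d\,.
\]
Both claims follow once $s$ is chosen so that $s^2\theta>\tau^2/2$.
\end{proof}

\end{document}
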